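# Zero-field Hall fluctuations as a probe of the chiral overlap in spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zero-field Hall signals of small regions of a metallic spin glass are examined as a probe of chiral order. They are shown to determine the chiral overlap itself, its distribution and its spatial correlation function, whereas the bulk Hall coefficient gives only susceptibilities. Neither magnetization nor spin-orbit coupling is required, and the error bounds are uniform through the transition. The results hold for symmetric Edwards–Anderson models at any $s$–$d$ coupling, and for RKKY alloys in a dilute, weak-coupling limit. For Gaussian exchange, glassy long-range order of the Hall signal is proved equivalent to chiral-glass order at almost every coupling strength. The accepted formula for the nonlinear Hall coefficient is found to omit a spin–chirality term of the same order as the term it retains.

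---

Canonical spin glasses (SG) such as CuMn and AuFe are nearly isotropic Heisenberg magnets with random RKKY exchange [1]. Their frozen configurations are noncoplanar, so each triangle $\Delta=(i,j,m)$ of spins has a handedness, measured by the scalar chirality

$$\chi_\Delta=\vec S_i\cdot\vec S_j\times\vec S_m. \tag{1}$$

In Kawamura's chirality scenario [2], the transition is driven by the freezing of these variables, and the spins follow only because of weak anisotropy. Simulations have been interpreted both for [3] and against [4] a separate chiral transition. That debate is conducted in terms of the *chiral overlap* of two configurations, its distribution and its correlation length. To my knowledge, no method for measuring these quantities has been established.

The available probe is the anomalous Hall effect. Tatara and Kawamura [5] found a chirality contribution at third order in the $s$–$d$ coupling $J_{sd}$. Kawamura [6] combined it with the chiral field $H_\chi=-\tilde DM$ which spin-orbit coupling produces in a sample of magnetization $M$ [5,7]. He obtained the Hall coefficient

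$$R_s=-\tilde A\rho-\tilde B\rho^2-\tilde C\tilde D\left[X_\chi+X_\chi^{nl}(\tilde DM)^2+\cdots\right], \tag{2}$$

where $\rho$ is the resistivity, and $X_\chi$ and $X_\chi^{nl}$ are the linear and nonlinear chiral susceptibilities. Anomalies of $R_s$ were subsequently observed [8,9]. This probe, however, needs a magnetic field and spin-orbit coupling, both of which perturb the order under study.

Mesoscopic samples offer another route. Spin freezing has been seen in the time-reversal-odd part of their resistance and in their noise [10]. Reference [5] proposed zero-field Hall fluctuations as a sign of chiral order, and estimated their variance by assuming random signs. Carpentier and Orignac [11] related magnetoconductance correlations to the *spin* overlap.

This letter has two aims. The first is to prove that correlations of zero-field Hall readings give the chiral overlap and its statistics, and that the probe remains faithful beyond weak coupling. The second is to use the same method to correct eq. (2). Consequences for experiment are given at the end.

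I start by specifying the Hall reading. Consider $N$ classical unit spins in three dimensions, with a minimum spacing, static on electronic time scales. Divide the sample into $K$ cells of $n$ spins each. The reading of cell $k$ is the antisymmetric part of its conductivity, which can be isolated by exchanging current and voltage leads [12]. I normalize it as

$$Y_k=n^{-1/2}\sum_{x\in k}h_x, \tag{3}$$

and treat two forms of the Hall density $h_x$. The first is the weak-coupling result of Ref. [5]. Assigning each triangle to one of its vertices,

$$h_x=\sum_{\Delta\to x}w_\Delta\chi_\Delta,\qquad
w_{ijm}=\frac{(\vec r_{ij}\times\vec r_{jm})_z}{k_F^2\,r_{ij}r_{jm}}I'(r_{ij})I'(r_{jm})I(r_{mi})+\text{cyclic}. \tag{4}$$

Here $I(r)=e^{-r/2\ell}\sin(k_Fr)/k_Fr$, and $\ell$ is the mean free path.

The second form holds at any coupling. Take a lattice with a spin on each site and the electron Hamiltonian ${\cal H}_e={\cal H}_0-J_{sd}\sum_i\vec S_i\cdot\vec\sigma_i$, where ${\cal H}_0$ is real, bounded, spin independent and of finite range. The Kubo formula with relaxation rate $\Gamma>0$ gives

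$$h_x={\rm Im}\sum_{\alpha\alpha'}g(E_\alpha,E_{\alpha'})\langle\alpha|j_1(x)|\alpha'\rangle\langle\alpha'|j_2^{k}|\alpha\rangle,\qquad
g(E,E')=\frac{f(E)-f(E')}{(E-E')^2+\Gamma^2}. \tag{5}$$

Here $|\alpha\rangle$ are the eigenstates of ${\cal H}_e$, $f$ is the Fermi function at temperature $T=1/\beta>0$, $j_1(x)$ is the local current, and $j_2^k$ is the transverse current summed over the cell containing $x$.

Both forms have two properties on which the analysis rests:

$$h_x({\cal R}S)=(\det{\cal R})\,h_x(S)\quad\text{for }{\cal R}\in O(3), \tag{6}$$

$$|h_x|\le C,\qquad |h_x-h_x^R|\le Ce^{-R/\ell_0}. \tag{7}$$

The truncation $h_x^R$ is obtained by setting to zero all spins farther than $R$ from $x$. The constants do not depend on $N$, $n$ or the configuration $S$.

For eq. (4) these properties are evident. For eq. (5), a spin rotation is a unitary transformation commuting with the currents. Time reversal sends $S$ to $-S$ and conjugates the product of matrix elements. This proves eq. (6). To prove eq. (7), note that $g$ is analytic when both arguments lie within $2b=\min(\pi T,\Gamma/2)$ of the real axis. With $G(z)=(z-{\cal H}_e)^{-1}$, one therefore has

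$$h_x={\rm Im}\oint\!\!\oint\frac{dz\,dz'}{(2\pi i)^2}\,g(z,z')\,{\rm Tr}\left[G(z)j_1(x)G(z')j_2^k\right], \tag{8}$$

on contours at distance $b$ from an interval containing the spectrum. The Combes–Thomas estimate [13] states that on these contours $\|G(z;x,y)\|\le C'e^{-\kappa|x-y|}$, with $C'$ and $\kappa>0$ depending only on $b$ and the hopping. The trace is thus bounded. By the resolvent identity, removing the distant spins changes it only through loops that contain both $x$ and a site farther than $R$. Their sum is $O(e^{-\kappa R/2})$, which proves eq. (7). The constants are uniform for $T$ bounded away from zero.

The next step is to identify independent random signs hidden in the Hall reading. They are present in two classes of SG. Below, $S^a$ ($a=1,2,\dots$) denote configurations of one sample.

The first class is the Edwards–Anderson (EA) model, ${\cal H}=-\sum_{i<j}\vec S_i\cdot\hat J_{ij}\vec S_j$, with either form of $h_x$. The matrices $\hat J_{ij}$ may include anisotropy. They are independent of each other and of ${\cal H}_0$, and each is distributed like its negative. The $S^a$ may be equilibrium replicas, or snapshots of heat-bath dynamics from a uniformly random start. The gauge transformation [14]

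$$\hat J_{ij}\to\epsilon_i\epsilon_j\hat J_{ij},\qquad \vec S_i^a\to\epsilon_i\vec S_i^a,\qquad \epsilon_i=\pm1,$$

preserves the joint distribution of couplings and configurations. One may therefore evaluate all readings on $\epsilon_i\vec S_i^a$, with unbiased signs independent of each other and of the $S^a$.

The second class is the RKKY alloy with eq. (4). The gauge argument fails here, since the impurity positions fix both the exchange and the weights $w_\Delta$. A different symmetry emerges on dilution. Put $\vec r_i=r_0\vec x_i$, where the $\vec x_i$ have a fixed joint probability density with a hard core. Let $k_Fr_0\to\infty$ at fixed $N$ and $\ell/r_0$, measuring energies in units of the typical exchange and $w_\Delta$ in units of $(k_Fr_0)^{-3}$.

In this limit the phases $\theta_{ij}=k_Fr_{ij}$ (mod $2\pi$) become uniform, and independent of each other and of the $\vec x_i$. To see this, take integers $p_{ij}$, not all zero, and let $\psi=\sum_{i<j}p_{ij}|\vec x_i-\vec x_j|$. This function is analytic on the connected set of distinct positions. It is not constant, because it has a cusp at $\vec x_i=\vec x_j$ whenever $p_{ij}\ne0$. Its gradient is thus nonzero almost everywhere, so its distribution has a density. By the Riemann–Lebesgue lemma, the average of $e^{ik_Fr_0\psi}$ times any bounded function of the $\vec x_i$ tends to zero. All nontrivial Fourier coefficients of the phase distribution vanish, as claimed. Gibbs averages and finite-time dynamics are continuous in the phases, so their disorder averages converge to those of the model with independent phases.

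In that model write $\theta_{ij}=\bar\theta_{ij}+\pi(1-\epsilon_{ij})/2$, with $0\le\bar\theta_{ij}<\pi$. The exchange is proportional to $\cos2\theta_{ij}$, so the spins are independent of the signs $\epsilon_{ij}$. This remains true with precessional dynamics and with dipolar or Zeeman terms. On the other hand, $I$ and $I'$ change sign under $\theta\to\theta+\pi$, so $w_{ijm}$ carries the factor $\epsilon_{ij}\epsilon_{jm}\epsilon_{mi}$.

In either class, let an overbar denote the average over the signs with everything else fixed. The full average over configurations and disorder is written $[\langle\cdots\rangle]$. Define

$$q_k^{ab}=\overline{Y_k^aY_k^b},\qquad q_{ab}=\frac1K\sum_kq_k^{ab}. \tag{9}$$

These quantities are invariant under the sign transformations, and so are properties of the actual configurations. Distinct triangles carry distinct products of signs, so eq. (4) gives exactly

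$$q_{ab}=\frac1N\sum_\Delta w_\Delta^2\,\chi_\Delta^a\chi_\Delta^b. \tag{10}$$

This is the chiral overlap, with nonnegative short-ranged weights. For eq. (5), $q_{ab}$ is a dressed chiral overlap: by eq. (6), it is unchanged when either configuration is rotated and reverses sign when either is reflected. Its relation to the bare chirality is established in result (D) below.

Fluctuations about the sign average are controlled by a standard cluster argument. Reversing all signs reverses every $h_x$, so odd cumulants vanish. Now take $p$ sites whose set has diameter $d$. They can be split into two groups at least $d/(p-1)$ apart, since otherwise chains of shorter steps would connect them all. Replace each $h_x$ by $h_x^R$ with $R=d/3p$. The two groups then depend on disjoint sets of signs, and the joint cumulant is zero. By multilinearity and eq. (7), the original cumulant is $O(e^{-d/3p\ell_0})$. Hence

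$$\sum_{x_2,\dots,x_p}\left|{\rm cum}\,(h_{x_1}^{a_1},\dots,h_{x_p}^{a_p})\right|\le c_p. \tag{11}$$

The constants $c_p$ do not depend on the configurations. They stay finite however long-ranged the spin correlations become.

With $C_{kl}^{ab}=\overline{Y_k^aY_l^b}$, the expansion of a fourth moment in cumulants reads

$$\overline{Y_k^aY_k^bY_l^aY_l^b}-q_k^{ab}q_l^{ab}
=C_{kl}^{aa}C_{kl}^{bb}+C_{kl}^{ab}C_{kl}^{ba}+{\rm cum}\,(Y_k^a,Y_k^b,Y_l^a,Y_l^b). \tag{12}$$

Equation (11) gives $\sum_l|C_{kl}^{ab}|\le c_2$, and bounds the last term, summed over $k$ and $l$, by $Kc_4/n$. Summing eq. (12) yields the first result.

**(A)** *Two Hall maps of one sample measure the chiral overlap of the two configurations:*

$$\hat q_{ab}\equiv\frac1K\sum_kY_k^aY_k^b,\qquad
\left[\left\langle(\hat q_{ab}-q_{ab})^2\right\rangle\right]\le\frac{2c_2^2+c_4/n}{K}. \tag{13}$$

The cells may be arbitrarily large, so no single-spin resolution is needed. The sample's own disorder performs a random-sign projection of the kind used to estimate inner products in data compression [15]. Time-averaged readings obey the same bounds, and give the overlap of the time-averaged chiralities.

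Next take two independent equilibrium replicas, for which $\langle Y_k^1Y_k^2Y_l^1Y_l^2\rangle=\langle Y_kY_l\rangle^2$. The right side of eq. (12) is exponentially small in the gap $d_{kl}$ between the cells. Moreover $\overline{\hat q_{12}}=q_{12}$, so that $[\langle\hat q_{12}^2\rangle]-[\langle q_{12}^2\rangle]$ equals the mean square error in eq. (13). This gives the second result.

**(B)** *Cross-correlations of the Hall noise measure the chiral-glass correlation function and the chiral-glass susceptibility* $\chi_{CG}=N[\langle q_{12}^2\rangle]$:

$$\left[\langle Y_kY_l\rangle^2\right]=\left[\langle q_k^{12}q_l^{12}\rangle\right]+O(e^{-c\,d_{kl}/\ell_0}), \tag{14}$$

$$0\le\frac nK\sum_{k,l}\left[\langle Y_kY_l\rangle^2\right]-\chi_{CG}\le2c_2^2n+c_4. \tag{15}$$

Here $c>0$ is a numerical constant. Equation (14) yields the chiral correlation length $\xi_{CG}$ once it is much larger than $\ell_0$. At fixed cell size, the measured sum in eq. (15) diverges with the same exponent and amplitude as $\chi_{CG}$.

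For an ensemble of samples, one Hall cross per sample suffices. Put $K=1$. A cumulant of order $p$ of the readings is then $O(N^{1-p/2})$, and only pairings survive in the moments:

$$\left[\langle Y^{a_1}\cdots Y^{a_{2p}}\rangle\right]=\sum_{\rm pairings}\Big[\Big\langle\prod_{(r,s)}q_{a_ra_s}\Big\rangle\Big]+O(1/N). \tag{16}$$

The readings are thus a mixture of Gaussians whose covariance matrix is the overlap matrix. In particular, the chiral distance $q_{11}+q_{22}-2q_{12}$ has $p$th moment $[\langle(Y^1-Y^2)^{2p}\rangle]/(2p-1)!!$, up to $O(1/N)$.

To extract $q_{12}$ itself, let $q_d=[\langle Y^2\rangle]=[\langle q_{11}\rangle]$, assumed bounded away from zero. The variance $V$ of the self-overlap $q_{11}$ is measurable, since eq. (16) gives $3V=[\langle Y^4\rangle]-3q_d^2+O(1/N)$. For two unit Gaussians with correlation $r$, the product of their Hermite polynomials ${\rm He}_p$ has mean $p!\,r^p$. Apply eq. (16) to this product. The right side is a polynomial in bounded overlaps, so replacing $q_{11}$ and $q_{22}$ by $q_d$ costs $O(V^{1/2})$. This gives the third result.

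**(C)** *The moments of the chiral overlap are*

$$\left[\langle q_{12}^p\rangle\right]=\frac{q_d^p}{p!}\left[\left\langle{\rm He}_p\!\left(Y/\sqrt{q_d}\right)\right\rangle^2\right]+O(N^{-1}+V^{1/2}). \tag{17}$$

A bounded variable is determined by its moments. Hence, whenever the data show $V\to0$, Hall readings determine the entire limiting distribution $P(q)$.

It remains to ask whether the dressed signal (5) reflects the order of the bare chirality when $J_{sd}$ is large. Symmetry suggests this but does not prove it.

Take a periodic cubic lattice, a translation-invariant ${\cal H}_0$, cubic cells of fixed size, and independent Gaussian exchange constants $J_{ij}$. Their means and variances $v_{ij}$ depend only on separation, with $\sum_j[|J_{ij}|]<\infty$. I require $v_{ij}>0$ for all pairs, however fast it decays. The means need not vanish. The spin Hamiltonian, temperature and chemical potential are held fixed when $J_{sd}$ is varied. Let $\chi_k$ be the chirality of one chosen triangle, translated to cell $k$, and measure glassy long-range order by

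$$L(A)=K^{-2}\sum_{k,l}\left[\langle A_kA_l\rangle^2\right]. \tag{18}$$

Let $A$ and $B$ stand for $\chi$ and $Y$ in either order, rescaled so that $|A|,|B|\le1$. The resolvent estimate behind eq. (7) shows that they converge uniformly as $N\to\infty$. Their limits are uniformly approximated by continuous functions of finitely many spins obeying eq. (6). Suppose that $A$ is rarely small, in the sense that

$$\lim_{\delta\to0}\,\limsup_{N\to\infty}\left[\left\langle\frac{\delta^2}{A_k^2+\delta^2}\right\rangle\right]=0. \tag{19}$$

The function $F=A_kB_k/(A_k^2+\delta^2)$ is $O(3)$ invariant and satisfies $|B_k-A_kF|\le\delta^2/(A_k^2+\delta^2)$. Scalar products separate $O(3)$ orbits. By the Stone–Weierstrass theorem, $F$ is therefore approximated to any given accuracy, for all large $N$, by one finite linear combination of functions $e^{\beta U}$. Here $U=\sum u_{ij}\vec S_i\cdot\vec S_j$ has finitely many terms.

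Inserting $e^{\beta U}$ amounts to a local shift of the couplings, a device familiar from Ref. [16]. For any function $Z$ of the spins with $|Z|\le1$,

$$\langle A_kZe^{\beta U}\rangle_J=\langle e^{\beta U}\rangle_J\,\langle A_kZ\rangle_{J+u}.$$

The first factor is at most $e^{\beta\sum|u_{ij}|}$. The Cauchy–Schwarz inequality, applied to the ratio of the shifted and original Gaussian densities, gives

$$\left[|\langle A_kZ\rangle_{J+u}|\right]\le e^{\sum u_{ij}^2/2v_{ij}}\left[\langle A_kZ\rangle^2\right]^{1/2}.$$

Hence for every $\zeta>0$ there is a constant $C_\zeta$ such that, for all large $N$ and all $k$ and $Z$,

$$\left[|\langle B_kZ\rangle|\right]\le\zeta+C_\zeta\left[\langle A_kZ\rangle^2\right]^{1/2}. \tag{20}$$

Suppose now that $L(A)\to0$. Taking $Z=A_l$ and using Jensen's inequality shows that $[\langle B_kA_l\rangle^2]$, averaged over $k$ and $l$, tends to zero. Taking next $Z=B_l$ shows that $L(B)\to0$.

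I now verify eq. (19). First let $A$ be either $\chi$ or the coefficient $Y^{(3)}$ of $J_{sd}^3$ in $Y$. Since ${\rm tr}\,\sigma^a\sigma^b\sigma^c=2i\varepsilon^{abc}$, the latter is a sum of chiralities with summable weights. I assume that it is not identically zero on the infinite lattice, that is, that the weak-coupling effect exists.

Choose a triangle with nonzero weight. As a function of its three spins, $A$ is a fixed nonzero multiple of $\chi_\Delta$ plus a polynomial of lower degree with bounded coefficients. Each member of this compact family vanishes only on a set of measure zero. By Dini's theorem, the integral of $\delta^2/(A^2+\delta^2)$ over the three spheres tends to zero uniformly in the other spins. The conditional Gibbs density of the three spins is at most $e^{2\beta\sum|J_{ij}|}$, where the sum runs over the bonds touching them. This sum is bounded in probability, so eq. (19) follows.

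For $A=Y$, suppose that $L(\chi)$ does not tend to zero. Choose a sequence of sizes along which it stays above a positive constant and the disorder-averaged spin distribution converges weakly, to $\nu$ say. By the preceding paragraph, $Y^{(3)}\ne0$ for $\nu$-almost every configuration. By eq. (8), $Y$ is analytic in $J_{sd}$ on the whole real axis, so for those configurations its zeros are isolated. Fubini's theorem then gives $\nu(Y=0)=0$ for almost every $J_{sd}$. This is eq. (19) along the chosen sequence. If $L(Y)$ tended to zero, eq. (20) would force $L(\chi)\to0$ along that sequence, a contradiction. This proves the fourth result.

**(D)** *Without chiral-glass order,* $L(Y)\to0$ *for every* $J_{sd}$. *With chiral-glass order, and provided* $Y^{(3)}\not\equiv0$, $L(Y)$ *does not tend to zero for almost every* $J_{sd}$.

For zero mean exchange, eq. (15) gives $L(Y)=[\langle q_{12}^2\rangle]+O(1/K)$. The dressed and bare overlaps thus detect the same order.

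I turn to the second aim, the bulk Hall coefficient. Take the symmetric EA class with eq. (4) and $K=1$. Let $h=\sum_\Delta w_\Delta\chi_\Delta$, and add $-\phi$ to the spin Hamiltonian, where

$$\phi=H_\chi h+H\sum_iS_i^z.$$

Equation (2) results from expanding the net chirality $\chi_0=[\langle h\rangle_\phi]/N$ in $H_\chi$ alone. But the field $H$ which magnetizes the sample also acts directly on the spins. Odd moments vanish at zero field by time reversal, so the Taylor expansion at finite $N$ is

$$N\chi_0=\beta[\langle h\phi\rangle]+\frac{\beta^3}{6}\left[\langle h\phi^3\rangle-3\langle h\phi\rangle\langle\phi^2\rangle\right]+\cdots. \tag{21}$$

The density of $\phi$ is odd and obeys eq. (7), so eq. (11) applies to it. A product of three distinct signs is orthogonal to a single sign, whence

$$\overline{h^a\phi^b}=NH_\chi q_{ab},\qquad\overline{\phi^a\phi^b}=N\Phi_{ab},\qquad\Phi_{ab}=H_\chi^2q_{ab}+H^2s_{ab}.$$

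Here $s_{ab}=N^{-1}\sum_iS_i^{z,a}S_i^{z,b}$ is the spin overlap. Up to cumulants of order $N$,

$$[\langle h\phi^3\rangle]=3N^2H_\chi[\langle q_{11}\Phi_{11}\rangle],\qquad
[\langle h\phi\rangle\langle\phi^2\rangle]=N^2H_\chi[\langle q_{11}\Phi_{22}+2q_{12}\Phi_{12}\rangle].$$

Substitute these into eq. (21), and put $H_\chi=-\tilde DM$ and $R_s^{\rm(chiral)}=\tilde C\chi_0/M$ as in Ref. [6]. The result is

$$R_s^{\rm(chiral)}=-\tilde C\tilde D\left\{\beta q_d-\beta^3(\tilde DM)^2(\chi_{CG}-E_q)-\beta^3H^2(\chi_\times-E_s)\right\}+\cdots, \tag{22}$$

$$\chi_\times=N[\langle q_{12}s_{12}\rangle]=\frac1N\sum_{\Delta,i}w_\Delta^2\left[\langle\chi_\Delta S_i^z\rangle^2\right]\ge0. \tag{23}$$

The dots stand for an $M^2$ term whose coefficient is bounded uniformly in $N$ through the transition, and for higher orders. The quantities $E_q$ and $E_s$ are $N/2$ times the disorder-averaged thermal covariance of $q_{11}$ with $q_{11}$ and with $s_{11}$, respectively. They are analogous to a specific heat and are expected to stay finite. I do not prove this, and results (A)–(D) do not need it.

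The first two terms of eq. (22) identify $X_\chi$ and $X_\chi^{nl}$, in analogy with the known magnetic relations [17]. The third term is absent from eq. (2). It vanishes for isotropic exchange, but the spin-orbit coupling responsible for $\tilde D$ also produces anisotropy.

To find its size, add to the isotropic model a Dzyaloshinskii–Moriya term $\sum_{(jm)}\vec D_{jm}\cdot\vec S_j\times\vec S_m$. Let the components of $\vec D_{jm}$ be independent, symmetrically distributed and of variance $D_0^2$. To first order, rotational invariance of the unperturbed average gives

$$\langle\chi_\Delta S_i^z\rangle=-\frac\beta3\sum_{(jm)}D^z_{jm}\langle\chi_\Delta\chi_{ijm}\rangle_0.$$

Suppose that the weights have a finite range, and that all pairs within this range carry the anisotropy. Each weighted triangle then occurs three times among the $(ijm)$. At order $D_0^2$ it follows that

$$\chi_\times=\frac{\beta^2D_0^2}{9N}\sum_{\Delta,i,(jm)}w_\Delta^2\left[\langle\chi_\Delta\chi_{ijm}\rangle_0^2\right]\ \ge\ \frac{\beta^2D_0^2}{3w_{\max}^2}\,\chi_{CG}. \tag{24}$$

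Both $D_0$ and $\tilde D$ are linear in the spin-orbit coupling, and $M\propto H$. The omitted term is therefore of the same order as the retained one, and at that order $\chi_\times$ is at least as singular as $\chi_{CG}$. The $M^2$ coefficient of $R_s$ cannot in general be identified with the nonlinear chiral susceptibility. Equation (15) is free of this admixture.

Combined with the chirality scenario and its numerical exponents [2,3], results (A)–(C) lead to the following predictions, where $t=(T-T_g)/T_g$. Unlike the results above, these depend on the scenario being correct.

(i) The correlation $\hat q$ of two Hall maps taken at different times develops a plateau below $T_g$, of height proportional to $|t|^{\beta_\chi}$ with $\beta_\chi\approx1$.

(ii) The sum in eq. (15) diverges as $t^{-\gamma_\chi}$, with $\gamma_\chi\approx2$. At $T_g$, eq. (14) decays as $d_{kl}^{-(1+\eta_\chi)}$, with $\eta_\chi\approx0.6$.

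(iii) The distribution obtained from eq. (17) has a central peak in addition to two side peaks. A single pair of ordered states would give the side peaks only.

(iv) In the EA class, results (A)–(C) also apply to the cell magnetizations $\mu_k=n^{-1/2}\sum_{i\in k}S_i^z$, for which they give the spin overlap. The chiral and spin correlation lengths can thus be compared in one sample. Decoupling predicts that the former outgrows the latter, on scales below that at which anisotropy recouples them.

A rough estimate shows that the measurement is demanding. For impurity concentration $c_m$, the formula of Refs. [5,6] gives a typical Hall angle $\Theta/\sqrt n$, with

$$\Theta\simeq54\pi^2(J_{sd}/\epsilon_F)^2J_{sd}\tau\,c_m\sqrt{q_d}.$$

Take $J_{sd}/\epsilon_F\sim0.1$ and $J_{sd}\tau\sim1$, as in Ref. [6], together with $c_m=0.1$ and $\sqrt{q_d}\sim(k_Fr_0)^{-3}\sim3\times10^{-3}$. Then $\Theta\sim10^{-3}$, and a cell of side 30 nm has a Hall angle of a few parts in $10^6$.

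The conventional anomalous Hall effect is negligible only if its Hall angle at saturation is well below $\Theta$. At lowest order it adds a term $-a\mu_k$ to $Y_k$ [5]. In the EA class this adds $a^2s_{ab}$ to eq. (10), with no cross term. The same orthogonality gives $a=-[\langle Y_k\mu_k\rangle]/[\langle\mu_k^2\rangle]$, so simultaneous magnetometry removes the background without a fit to its temperature dependence.

Reentrant SG have a ferromagnetic bias, which destroys the gauge symmetry used for the EA class. Result (D) still applies, since it allows a nonzero mean exchange. Without spin-orbit coupling, $L(Y)$ therefore vanishes throughout any ferromagnetic phase lacking chiral order, and generically becomes nonzero where chiral order sets in. This conclusion does not require weak $s$–$d$ coupling.

To summarize, zero-field Hall readings determine the chiral overlap, its correlation function and its distribution, with errors controlled uniformly through the transition. The same analysis supplies a missing term in the bulk Hall coefficient. The derivations assume classical spins and noninteracting electrons with a finite relaxation rate, and the sign symmetry is exact only in the two classes specified. They do not decide whether spin and chirality decouple, but they express the quantities used to test that question in terms of transport data.

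---

[1] K. Binder and A. P. Young, Rev. Mod. Phys. **58**, 801 (1986).

[2] H. Kawamura, Phys. Rev. Lett. **68**, 3785 (1992); J. Phys. Soc. Jpn. **79**, 011007 (2010).

[3] D. X. Viet and H. Kawamura, Phys. Rev. B **80**, 064418 (2009).

[4] L. A. Fernandez, V. Martin-Mayor, S. Perez-Gaviro, A. Tarancon and A. P. Young, Phys. Rev. B **80**, 024422 (2009).

[5] G. Tatara and H. Kawamura, J. Phys. Soc. Jpn. **71**, 2613 (2002).

[6] H. Kawamura, Phys. Rev. Lett. **90**, 047202 (2003); arXiv:cond-mat/0210012.

[7] J. Ye *et al.*, Phys. Rev. Lett. **83**, 3737 (1999).

[8] P. Pureur *et al.*, Europhys. Lett. **67**, 123 (2004); T. Taniguchi *et al.*, Phys. Rev. Lett. **93**, 246605 (2004); T. Taniguchi, J. Phys.: Condens. Matter **19**, 145213 (2007).

[9] I. A. Campbell and D. C. M. C. Petit, J. Phys. Soc. Jpn. **79**, 011006 (2010).

[10] P. G. N. de Vegvar, L. P. Lévy and T. A. Fulton, Phys. Rev. Lett. **66**, 2380 (1991); M. B. Weissman, Rev. Mod. Phys. **65**, 829 (1993).

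[11] D. Carpentier and E. Orignac, Phys. Rev. Lett. **100**, 057207 (2008).

[12] M. Büttiker, Phys. Rev. Lett. **57**, 1761 (1986).

[13] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973); M. Aizenman and S. Warzel, *Random Operators* (AMS, 2015), Ch. 10.

[14] G. Toulouse, Commun. Phys. **2**, 115 (1977).

[15] N. Alon, Y. Matias and M. Szegedy, J. Comput. Syst. Sci. **58**, 137 (1999).

[16] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).

[17] J. Chalupa, Solid State Commun. **22**, 315 (1977); M. Suzuki, Prog. Theor. Phys. **58**, 1151 (1977).
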